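\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{{\bf Proof:}}{$\text{ }\blacksquare$}

\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bD}{\mathbb D}
\newcommand{\bT}{\mathbb T}
\newcommand{\kk}{\Bbbk}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Td}{Td}

\begin{document}

\title{Virtual fundamental classes beyond obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Virtual classes are constructed for derived manifolds of any finite amplitude, under a finiteness condition on their homotopy groups. In algebraic geometry this carries out a program of Ciocan-Fontanine and Kapranov, and in differential geometry it extends Spivak's class. The finiteness condition is shown to force the existence of an obstruction theory. For exact shifted symplectic derived manifolds, which need not have one, all cobordism invariants are found in every degree $n\leq-2$. There are exactly two virtual classes if $n=-2$, and there is none if $n\leq-3$.
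\end{abstract}

\tableofcontents

\section{Introduction}

\underline{The question} we answer is raised in \cite{BN11}. Once a derived manifold is described by a single simplicial $C^\infty$-ring, can one use this ring to obtain virtual fundamental classes beyond obstruction theory? The classes of \cite{Sp10} and \cite{BF97} are built from a tangent complex with cohomology in degrees $0$ and $1$. Many moduli spaces have longer tangent complexes, and two ways of treating them have been proposed.

The first is through finiteness. Kontsevich \cite{Ko95} suggested extracting the class from the alternating sum of the homotopy sheaves. Ciocan-Fontanine and Kapranov proved that this works for two-term tangent complexes. In \cite[0.3]{CK09} they outlined the general case. The even homotopy sheaves should define a cone $\Pi$ over the moduli space, and the odd ones a coherent sheaf $\mathcal H$ on $\Pi$. The element $1-[\mathcal H]$ should then give a Chow class on $\Pi$ of the expected dimension. This was left to a later paper, which to our knowledge has not appeared.

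The second is through duality. Borisov and Joyce \cite{BJ17} found a virtual class for $(-2)$-shifted symplectic complex derived schemes, such as moduli of sheaves on Calabi--Yau fourfolds. One would like to know if there are further invariants in this degree, and if there are any in the lower degrees, which correspond to Calabi--Yau manifolds of higher dimension.

\bigskip

\underline{The results} are as follows. We write $\chi$ for the Euler characteristic of the tangent complex, and $\fN_*$ for unoriented bordism.
\begin{itemize}
\item[1.] The proposal of \cite{CK09} is correct whenever $\Pi$ is of finite type and $\mathcal H$ is coherent. There is an integral class in $A_\chi(\Pi)$, related to $1-[\mathcal H]$ by the Riemann--Roch formula. These hypotheses force an obstruction theory, so they fail in general, for instance for sheaves on Calabi--Yau fourfolds (Theorem \ref{Algebraic}).
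\item[2.] A compact derived smooth manifold with finitely many non-zero homotopy groups has a virtual class in $\fN_\chi$, extending that of Spivak. Here too an obstruction theory exists (Theorem \ref{Smooth}).
\item[3.] A compact exact $(-2)$-shifted symplectic derived manifold has two virtual classes, of dimensions $d_+$ and $d_-$ with $d_++d_-=\chi$. They are independent, and they determine the derived manifold up to cobordism. The cobordism group over a space $B$ is
\[\fN_{d_+}(B\times BO)\oplus\fN_{d_-}(B\times BO).\]
In degrees $n\leq-3$, and also in the absence of a symplectic form, every compact derived manifold is cobordant to the empty set (Theorem \ref{Cobordism}).
\end{itemize}

\bigskip

\underline{The method} is to replace a derived manifold by the zero locus of one section of one vector bundle. Under the finiteness condition we treat all even generators as coordinates and all odd generators as equations. The difficulty is that this is not homotopy invariant when even generators have linear differentials. We prove that the rank of these linear terms is locally constant, so they can be cancelled. In the symplectic case the equations satisfy a quadratic identity, and one may discard either the negative or the positive part of them. A global Darboux theorem, and an argument of Pontryagin--Thom type, show that the two outcomes together retain everything.

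\bigskip

\underline{The sections} are arranged as follows. Section \ref{First} fixes the notation and recalls the ordinary virtual class. Section \ref{Second} deals with finiteness and Section \ref{Third} with duality. These two are independent of each other.

\bigskip

Several ideas are borrowed. Over a point, the passage to even coordinates is Halperin's pure model of an elliptic Sullivan algebra \cite{Ha77}, and Proposition \ref{Elliptic} is a form of his finiteness criterion in the opposite grading. Our proof of it uses minimality of acyclic closures, due to Gulliksen and Schoeller (see \cite{Av98}). That finiteness restricts the cotangent complex is in the spirit of Avramov's theorem on ordinary rings \cite{Av99}.

Dividing by a maximal negative subbundle is the idea of \cite{BJ17}. It is put in a global form in \cite{OT23}, and extended to complex analytic spaces in \cite{Ka26}. These papers deal with complex objects, and we do not compare our classes with theirs. The local algebraic Darboux theorem is in \cite{BBJ19}, and strict global models are used in \cite{Pr18}. We have not found the computation of the cobordism groups in the literature.


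\section{Dg manifolds and charts}\label{First}

We work in two settings. In the \underline{smooth setting} $\kk=\R$ and $M$ is a smooth manifold. In the \underline{algebraic setting} $\kk=\mathbb C$ and $M$ is a smooth quasi-projective variety.

\underline{A dg manifold} $X$ consists of $M$, a sheaf $\cO$ of graded commutative $\cO_M$-algebras, and a derivation $Q$ of degree $1$ with $Q^2=0$. We require $\cO$ to be locally free on finitely many generators of negative degree. For degree reasons $Q$ is $\cO_M$-linear. The cohomology sheaves $H^{-k}(\cO)$ are the \underline{homotopy sheaves} of $X$.

Let $I\subset\cO$ be the ideal of elements of negative degree, and let $E^i$ be the bundle dual to $(I/I^2)^{-i}$. On $\cO^{-1}$ the derivation $Q$ is given by a section $s$ of $E^1$. Its zero locus $Z$ is the \underline{classical part} of $X$. For $j\geq2$ let
\[\ell:\cO^{-j}\longrightarrow(E^{j-1})^*\]
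be $Q$ followed by the projection to $I/I^2$. At $z\in Z$ this map kills decomposables, and so it is dual to a map $\delta:E^{j-1}_z\to E^j_z$. The \underline{tangent complex} at $z$ is
\[\bT_z:\quad T_zM\overset{ds}\longrightarrow E^1_z\overset\delta\longrightarrow E^2_z\overset\delta\longrightarrow\cdots.\]
We denote its cohomology by $H^i$, the dimensions by $h^i$, and the Euler characteristic by $\chi$, which we assume constant.

We say that $X$ \underline{has an obstruction theory} if $h^0-h^1$ is locally constant on $Z$. This means that $\delta:E^1\to E^2$ has locally constant rank along $Z$. In that case, by the next proposition, $Z$ is locally the zero locus of a section of a vector bundle, whose derivative has kernel $H^0$ and cokernel $H^1$ at every point.

\begin{proposition}\label{Cancel} Let $K\subset\cO^{\leq-2}$ be a graded subbundle, whose degrees all have the same parity. Suppose that $\ell$ is fibrewise injective on $K$ along $Z$. After shrinking $M$ around $Z$, the quotient $\cO/(K,QK)$ defines a dg manifold $X/K$ with classical part $Z$, and $\cO\to\cO/(K,QK)$ is a quasi-isomorphism. The tangent complex of $X/K$ is a subcomplex of $\bT$ with acyclic quotient. The rank of $\delta:E^{j-1}\to E^j$ drops by $\rk K^{-j}$.\end{proposition}
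\begin{proof} Near $Z$ both $K$ and $QK$ inject into $I/I^2$, and they lie in degrees of opposite parity. So local bases of them can be completed to a set of free generators of $\cO$. Hence $\cO$ is locally a semi-free extension of $C=\Sym(K\oplus QK)$, and the quotient is $\cO\otimes_C\cO_M$. In characteristic zero $C\to\cO_M$ is a quasi-isomorphism, and so is its base change. The quotient of the tangent complexes is the cone of the identity of $K^*$, which gives the remaining claims.\end{proof}

\smallskip

The rest of this section is in the smooth setting. Here we identify $\cO$ with the free algebra on the duals of the $E^i$. We write $\xi$ and $y$ for the tautological coordinates on $E^1$ and $E^2$. Then
\[Q\xi=s,\qquad Qy=\delta\xi,\qquad\delta s=0\]
on all of $M$. We call $X$ \underline{compact} if $Z$ is compact.

\underline{A family} is a dg manifold with a submersion $M\to\R$, whose restriction to $Z$ is proper. Tangent complexes and differential forms of a family are taken along the fibres.

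\underline{A weak equivalence} is a morphism that is a homeomorphism on the classical parts and a quasi-isomorphism on all tangent complexes. It is a \underline{trivial fibration} if it is also a submersion on $M$ and is surjective on each $E^i$. Inverting weak equivalences, one obtains the homotopy theory of finitely presented simplicial $C^\infty$-rings (\cite{Ca23}, \cite{CS19}). We need only the following two facts.
\begin{itemize}
\item[(A)] Weak equivalences induce isomorphisms on the cohomology of the algebras of functions \cite{BLX23}.
\item[(B)] For a weak equivalence $f:X\to X'$ there are trivial fibrations $p:P\to X$, $p':P\to X'$ and a section $i$ of $p$, such that $p'i=f$. This is the factorization lemma of \cite{Br73}. It applies because dg manifolds form a category of fibrant objects \cite{BLX24}.
\end{itemize}

\underline{A chart} $(M,F,\sigma)$ is a compact dg manifold with $E^1=F$, $s=\sigma$ and no other generators. Let $B$ be a CW complex, and let $Z\to B$ be continuous. Extend this map to a neighborhood of $Z$, and perturb $\sigma$ near $Z$ to be transverse to zero. The new zero set defines the \underline{class of the chart} in $\fN_\chi(B)$. This is the virtual class of \cite{Sp10}. It is constant in families. The following is well known.

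\begin{proposition}\label{Charts} A weak equivalence of charts preserves their classes.\end{proposition}
\begin{proof} Let it be given by $\psi:M\to M'$ and $\hat\psi:F\to\psi^*F'$. Replace $M$ by the total space of $V=\psi^*TM'$, and $(F,\sigma)$ by $(F\oplus V,(\sigma,v))$, where $v$ is the tautological section. This does not change the class. Near $Z$ we can extend $\psi$ to the submersion $\exp(v)$, and extend $\hat\psi$ by Hadamard's lemma.

Now $\hat\psi$ is surjective near $Z$, since it is surjective on cokernels and $\psi$ is a submersion. Write $F=\ker\hat\psi\oplus\psi^*F'$. Along $Z$ the derivative of the first component of $\sigma$ maps $\ker d\psi$ isomorphically to $\ker\hat\psi$. So near $Z$ the zero set of this component is a manifold, which $\psi$ identifies with a neighborhood of $Z'$. On it the second component of $\sigma$ equals $\sigma'$. We can compute the class by perturbing only this second component.\end{proof}


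\section{Homotopy sheaves and virtual classes}\label{Second}

A dg manifold is \underline{bounded} if only finitely many of its homotopy sheaves are non-zero. An algebraic dg manifold has \underline{finitely generated homotopy} if $H^\bullet(\cO)$ is locally a finitely generated $\cO_M$-algebra. Equivalently,
\[\Pi:=\operatorname{Spec}H^{even}(\cO)\]
is of finite type and $\mathcal H:=H^{odd}(\cO)$ is coherent on $\Pi$. Bounded algebraic dg manifolds have finitely generated homotopy.

For $z\in M$ let $\cO_z:=\cO\otimes_{\cO_M}\kk$ be the fibre of $\cO$. It is a free dg algebra over $\kk$. We say that $X$ is \underline{bounded at $z$} if $\cO_z$ has bounded cohomology. A bounded dg manifold is bounded at every point. Indeed, $\cO_z$ is quasi-isomorphic to the stalk of $\cO$ tensored with the finite Koszul complex of local coordinates at $z$.

We will reduce the finitely generated case to the bounded one as follows. Over an affine open set choose even cycles $f_1,\ldots,f_c$ of negative degree, such that $H^\bullet(\cO)$ is a finite module over $P=\cO_M[t_1,\ldots,t_c]$, with $t_j$ acting as $f_j$. Let $\widetilde X$ be obtained by adjoining odd generators $\eta_j$ with $Q\eta_j=f_j$. There is a spectral sequence from $\operatorname{Tor}^P(H^\bullet(\cO),\cO_M)$ to the homotopy of $\widetilde X$. The former is a finite $\cO_M$-module, so $\widetilde X$ is bounded. The classical part has not changed. Neither have the ranks of $\delta:E^{2k-1}\to E^{2k}$, because the $\eta_j$ are odd and occur in no differential.

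\subsection{Folding}

Let $J\subset\cO$ be the ideal generated by the elements of odd degree. It is nilpotent. The quotient $\cO/J$ is the algebra of fibrewise polynomial functions on a bundle $\bE\to M$, which is locally the total space of $\bigoplus_{k\geq1}E^{2k}$. The grading defines a weighted scaling, contracting $\bE$ onto its zero section $M$.

The module $J/J^2$ is dual to a vector bundle $\bF$ on $\bE$, which restricts to $\bigoplus_{k\geq1}E^{2k-1}$ on $M$. The map $J/J^2\to\cO/J$ induced by $Q$ is linear, so it is a section $S$ of $\bF$. We call $(\bE,\bF,S)$ the \underline{fold} of $X$. Note that $\dim\bE-\rk\bF=\chi$.

Let $Y$ be the zero locus of $S$. It is invariant under scaling, and $Y\cap M=Z$. Let $\kk[u]$ have $\deg u=-2$ and zero differential. Then the fibre of $Y$ over $z$ is
\begin{equation}\label{Points}Y_z=\operatorname{Hom}_{dga}(\cO_z,\kk[u]).\end{equation}
It is empty for $z\notin Z$.

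For $z\in Z$ let $\rho_k(z)$ be the rank of $\delta:E^{2k-1}_z\to E^{2k}_z$, $k\geq1$. We call $X$ \underline{tight at $z$} if all $\rho_k(z)$ vanish, and \underline{tight} if this holds at all points of $Z$.

\begin{proposition}\label{Fibre} If $X$ is bounded and tight at $z\in Z$, then $Y_z=\{0\}$.\end{proposition}
\begin{proof} In $\cO_z$ choose a graded complement $K$ to $\ker\ell$ in the space of odd generators of degree at most $-3$. A homomorphism to $\kk[u]$ kills $K$ and $QK$, so it factors through $\cO_z/(K,QK)$. By Proposition \ref{Cancel}, applied over a point, this quotient has bounded cohomology. By tightness its differential has no linear part. Now use Proposition \ref{Elliptic}, proved at the end of this section.\end{proof}

\begin{proposition}\label{ConstantRank} Suppose that $X$ is bounded at every point of $Z$, or that it is algebraic with finitely generated homotopy. Then each $\rho_k$ is locally constant on $Z$. Hence so is each $h^{2k}-h^{2k+1}$, and $X$ has an obstruction theory.\end{proposition}
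\begin{proof} Passing to $\widetilde X$, we may assume the first hypothesis. We use the classical topology in both settings. Fix $z\in Z$. Near $z$ choose subbundles of $\cO^{-2k}$ of rank $\rho_k(z)$ on which $\ell$ is injective, and cancel them by Proposition \ref{Cancel}. This lowers each $\rho_k$ by a constant and preserves boundedness at $z$. So we may assume that $X$ is tight at $z$, and we must show that it is tight nearby.

By Proposition \ref{Fibre} we have $Y_z=\{0\}$. The intersection of $Y$ with a sphere bundle in $\bE$ is closed and misses the fibre over $z$. So it misses all nearby fibres, and by scaling $Y_{z'}=\{0\}$ for all $z'\in Z$ near $z$.

Suppose that $\rho_k(z')\neq0$. Then $\cO_{z'}$ has a generator $v$ of degree $-2k$ with $\ell(v)\neq0$, and it is a semi-free extension of the acyclic algebra $C=\Sym(v,Qv)$. We construct a retraction $\cO_{z'}\to C$ one generator at a time. For a generator $w$ of degree $-1$ we have $Qw=0$, because $z'\in Z$. For any other generator $w$ the image of $Qw$ is a cycle of negative degree in $C$, hence a boundary. So the retraction exists. Composing it with $v\mapsto u^k$, $Qv\mapsto0$, we get by (\ref{Points}) a non-zero point of $Y_{z'}$. This is a contradiction.

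Finally, with $E^0=TM$ and $\rho_0=0$, we have
\[h^{2k}-h^{2k+1}=\rk E^{2k}-\rk E^{2k+1}-\rho_k+\rho_{k+1}.\]
This gives the last claims.\end{proof}

\subsection{The algebraic class}

We write $K_\circ$ for the Grothendieck group of coherent sheaves, $F_\bullet$ for its filtration by dimension of support, and $\tau$ for the Riemann--Roch map of \cite[Chapter 18]{Fu98}.

The fold has a Koszul complex, whose homology defines $[Y]_K\in K_\circ(Y)$. It also has a localized Euler class $[Y]\in A_\chi(Y)$. By \cite[Theorems 3.3 and 4.2.3]{CK09},
\begin{equation}\label{Classical}[Y]_K\in F_\chi K_\circ(Y),\qquad\tau([Y]_K)=\Td(T\bE-\bF)\cap[Y].\end{equation}
An even cycle of $\cO$ defines a function on $Y$, and a boundary defines the zero function. So there is a morphism $p:Y\to\Pi$ over $M$.

\begin{proposition}\label{Pushforward} Let $X$ be tight, with finitely generated homotopy. Then $p$ is finite, and $p_*[Y]_K=1-[\mathcal H]$ in $K_\circ(\Pi)$.\end{proposition}
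\begin{proof} Finiteness is local on $M$. The dg manifold $\widetilde X$ is tight and bounded, and the zero locus of its fold is $Y\cap\{f_1=\dots=f_c=0\}$. By Proposition \ref{Fibre} this set is $Z$. So the elements of negative degree in $\cO_Y/(f_1,\ldots,f_c)$ are nilpotent, and this algebra is finite over $\cO_M$. By the graded Nakayama lemma $\cO_Y$ is finite over $\cO_M[f_1,\ldots,f_c]$. Hence $p$ is finite.

Consider the finite filtration of $\cO$ by the powers of $J$. We have $Q(J^m)\subset J^{m-1}$, and the induced differential on $\bigoplus J^m/J^{m+1}=\Lambda^\bullet\bF^*$ is the Koszul differential of $S$. This gives a spectral sequence with finitely many pages, from the Koszul homology to $H^\bullet(\cO)$.

The sheaf of even cycles of $\cO$ acts on this spectral sequence. On the Koszul homology it acts through $\cO_Y$, so boundaries act by zero there and on all later pages. Since $p$ is finite, all these pages are coherent sheaves on $\Pi$. The differentials are $\cO_\Pi$-linear and odd. So the difference between the even and odd parts of a page is the same element of $K_\circ(\Pi)$ throughout. At the start it is $p_*[Y]_K$, and at the end it is $1-[\mathcal H]$.\end{proof}

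\begin{theorem}\label{Algebraic} Let $X$ be an algebraic dg manifold with finitely generated homotopy. Then $X$ has an obstruction theory, and there is a canonical class $[X]\in A_\chi(\Pi)$ such that
\[1-[\mathcal H]\in F_\chi K_\circ(\Pi),\qquad\tau(1-[\mathcal H])=\Td(\bT)\cap[X]\quad\text{in }A_*(\Pi)\otimes\mathbb Q.\]
In particular, if $X$ is bounded, Kontsevich's class
\[\Td(\bT)^{-1}\cap\tau\Big(\sum_k(-1)^k[H^{-k}(\cO)]\Big)\in A_*(Z)\otimes\mathbb Q\]
is homogeneous of dimension $\chi$ and comes from an integral class.\end{theorem}
\begin{proof} The first claim is Proposition \ref{ConstantRank}. Suppose that $X$ is tight, and put $[X]:=p_*[Y]$. Scaling is an $\mathbb A^1$-homotopy from the identity of $\bE$ to the projection onto $M$. So the Chern classes of $T\bE-\bF$ are pulled back from its restriction to $M$, which is $\bT$. Both formulas now follow from (\ref{Classical}) and Proposition \ref{Pushforward}, since proper pushforward preserves $F_\bullet$ and commutes with $\tau$.

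In general we may treat the components of $Z$ separately, and so assume that the $\rho_k$ are constant. Let $M'\to M$ be the space of all choices of $\rho_k$-dimensional subspaces in the fibres of $\cO^{-2k}$, one for each $k$, on which $\ell$ is injective. It is open in a product of Grassmann bundles, so it is smooth over $M$, say of relative dimension $e$. Over $Z_{red}$ it parametrizes complements to the subbundles $\ker\ell$. Hence there it is a torsor under a vector bundle.

Pull $X$ back to $M'$ and cancel the tautological subbundle. The result $X'$ is tight, with tangent class $\bT+T_{M'/M}$. By flatness and Proposition \ref{Cancel}, its cone is $\Pi'=\Pi\times_MM'$, and $\mathcal H'$ is the pullback of $\mathcal H$.

The groups $K_\circ$ and $A_*$ depend only on the reduced scheme, and they are invariant under passage to a torsor under a vector bundle. So pullback gives isomorphisms $K_\circ(\Pi)\cong K_\circ(\Pi')$ and $A_j(\Pi)\cong A_{j+e}(\Pi')$. Since $A_j$ surjects onto $F_j/F_{j-1}$, induction on $j$ shows that the first isomorphism maps $F_j$ onto $F_{j+e}$. Define $[X]$ to be the class whose pullback is $[X']$. Smooth pullback commutes with $\tau$ up to the factor $\Td(T_{M'/M})$, so both formulas descend from $X'$ to $X$.

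If $X$ is bounded, then $\Pi\to Z$ is finite and an isomorphism on reduced schemes. This gives the last claim.\end{proof}

\smallskip

The class depends on more than the obstruction theory. Let $M$ be a point, and let $\cO$ have a cycle $v$ of degree $-2$ and an odd generator $w$ with $Qw=v^m$. For $m\geq2$ the classical part is a reduced point, and the tangent complex has zero differential. The class is $m$ times the point.

The theorem also limits the proposal of \cite{CK09}. The simplest failure is $M=\mathbb A^1$, $Q\xi=0$, $Qy=x\xi$. Here $\Pi=\mathbb A^1$, and $\mathcal H$ is an infinite sum of skyscraper sheaves. For moduli of stable sheaves on a Calabi--Yau fourfold we have $h^2=h^0$, and so $h^0-h^1=\chi-h^0$. Therefore their homotopy is not finitely generated near any point at which the dimension of the Zariski tangent space jumps.

\subsection{The smooth class}

\begin{theorem}\label{Smooth} A compact bounded smooth dg manifold $X$ has an obstruction theory. For every continuous map $Z\to B$ to a CW complex it has a class $[X]\in\fN_\chi(B)$. This class is invariant under weak equivalences, it is constant in families with bounded fibres, and for a chart it is the class of the chart.\end{theorem}
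\begin{proof} By Proposition \ref{ConstantRank} there is an obstruction theory, and $\ker\ell\subset\cO^{-2k}$ is a subbundle over $Z$. Choose a complement, extend it to a neighborhood of $Z$, and approximate it by a smooth subbundle. Let $K$ be the sum of these subbundles over all $k$. Then $X/K$ is tight and bounded. By Proposition \ref{Fibre} its fold is a chart with zero set $Z$. We define $[X]$ to be the class of this chart. If $X$ is a chart, it equals its own fold.

Complements to a subspace form an affine space. So near $Z$ any two choices of $K$ are joined by a path. The corresponding folds form a family of charts with zero set $Z\times\R$, and hence have the same class. A family with bounded fibres is bounded at every point. So the same construction applies to it, and gives a family of charts.

By (A) and (B) it remains to consider a trivial fibration $f:P\to X$. Let $K$ be a choice for $X$. Since $f$ is surjective on tangent complexes, $\ell$ is injective on $f^*K$. So $f^*K$ is contained in a choice $K'$ for $P$. Then $f$ induces a weak equivalence $P/K'\to X/K$, and a morphism between the folds. For a tight dg manifold the derivative of $S$ at a point of $Z$ is the sum of the differentials $E^{2k}\to E^{2k+1}$, $k\geq0$. Its kernel is $H^{even}$ and its cokernel is $H^{odd}$. So the morphism of folds is a weak equivalence, and Proposition \ref{Charts} applies.\end{proof}

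\bigskip

It remains to supply the algebraic fact behind Proposition \ref{Fibre}.

\begin{proposition}\label{Elliptic} Let $A=(\Sym V,Q)$, where $V$ is a finite dimensional $\kk$-vector space in negative degrees and $Q(V)\subset\Sym^{\geq2}V$. If $A$ has bounded cohomology, every dg algebra homomorphism $\psi:A\to\kk[u]$ vanishes on $V$.\end{proposition}
\begin{proof} Let $V_{<m}\subset V$ be the part of degree greater than $-m$. Let $\bar V$ be a copy of $V$ with degrees lowered by $1$. We claim that $Q$ extends to a differential $D$ on $C=\Sym(V\oplus\bar V)$, such that for $v$ of degree $-m$
\begin{equation}\label{Closure}D\bar v=v-w_v,\qquad w_v\in V_{<m}\cdot\Sym(V_{<m}\oplus\bar V_{<m}).\end{equation}
Suppose this has been done on $C_{<m}=\Sym(V_{<m}\oplus\bar V_{<m})$. This algebra is freely generated by the elements $\bar v$ and $D\bar v$, so its cohomology is $\kk$. If $v$ has degree $-m$, then $Qv$ is a cycle in the augmentation ideal of $C_{<m}$. So $Qv=Dw$ for some $w\in C_{<m}$. We must show that every term of $w$ has a factor from $V$.

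Suppose not. Let $w'\in\Sym^j\bar V$ be the non-zero component of $w$ with no factor from $V$ and with $j$ minimal. Then $j\geq1$. The differential $D$ strictly increases the number of factors from $V$. For degree reasons, a term of an earlier $w_v$ with just one factor from $V$ also has a factor from $\bar V$. Hence the component of $Dw$ in $V\otimes\Sym^{j-1}\bar V$ is $\kappa w'$, where $\kappa$ is the derivation $\bar v\mapsto v$. This component vanishes, since $Dw=Qv\in\Sym^{\geq2}V$. But in characteristic zero $\kappa$ is injective on $\Sym^j\bar V$. This contradiction proves (\ref{Closure}). The algebra $C$ is then a semi-free resolution of $\kk$ over $A$.

Now suppose that $\psi(V)\neq0$. Choose a homogeneous $v\in V$ with $\psi(v)\neq0$ and with degree as close to zero as possible. View $L=\kk[u,u^{-1}]$ as an $A$-algebra through $\psi$. By (\ref{Closure}), in $L\otimes_AC$ we have $D\bar v=\psi(v)$, which is invertible. So $L\otimes^{\mathbf L}_A\kk$ is acyclic.

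On the other hand, $A$ has finite dimensional cohomology. Its truncations show that, as an $A$-module, it is a finite iterated extension of shifts of $\kk$. Hence $L=L\otimes^{\mathbf L}_AA$ is acyclic too, which is false.\end{proof}


\section{Shifted symplectic forms and cobordism}\label{Third}

This section is in the smooth setting. Differential forms on a dg manifold are graded commutative with respect to the total degree, and $Q$ is extended so as to anticommute with $d$. By the degree of a form we mean its internal degree.

\underline{An exact $n$-shifted form} is a pair $(\varphi,\lambda)$, where $\varphi$ is a function of degree $n+1$, $\lambda$ is a $1$-form of degree $n$, and
\begin{equation}\label{Exact}Q\varphi=0,\qquad d\varphi+Q\lambda=0.\end{equation}
The $2$-form $\omega=d\lambda$ is closed under both $d$ and $Q$. It induces pairings $H^i\times H^{-n-i}\to\R$ at each point of $Z$. The form is \underline{symplectic} if all these pairings are perfect. This is a shifted symplectic form in the sense of \cite{PTVV13}, with a trivialization of its de Rham class. Algebraic forms of negative degree are locally exact \cite{BBJ19}. For $n=-2$ one cannot drop exactness in families (cf.\ \cite{Pa24}): the family $Q\xi=t$, with the closed form $d\xi\,d\xi$, deforms a one-point space to the empty set.

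Fix a CW complex $B$. We consider compact dg manifolds with an exact $n$-shifted symplectic form and a continuous map $Z\to B$. \underline{Cobordism} is the equivalence relation generated by weak equivalences that preserve these data, and by identifying the fibres over $0$ and $1$ of a family with such data. Cobordism classes form a monoid $\fS^n(B)$ under disjoint union. Two exact forms on the same $X$ that induce the same perfect pairings are cobordant, by linear interpolation.

\subsection{The two virtual classes}

Let $n=-2$, and choose a connection $\nabla$ on $E^1$. We can add $(Qg,dg)$ to $(\varphi,\lambda)$, for any function $g$ of degree $-2$, without changing $\omega$. A suitable $g$, linear in $y$ and quadratic in $\xi$, removes from $\lambda$ the terms in $dy$ and the skew part of the terms in $\xi\,d\xi$. This leaves the \underline{normal form}
\[\lambda=\tfrac12q(\xi,\nabla\xi)+\eta.\]
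Here $q$ is a symmetric bilinear form on $E^1$, and $\eta$ is a section of $\cO^{-2}\otimes T^*M$. The form $q$ is determined by $\omega$, and it is compatible with pullback. Let $b:E^2\to T^*M$ be the linear part of $\eta$. The pairing on $H^1$ is given by $q$, and the pairing of $H^2$ with $H^0$ is given by $b$.

We have $Q(\frac12q(\xi,\nabla\xi))=\frac12q(s,\nabla\xi)+\frac12q(\xi,\nabla s)$. Comparing in (\ref{Exact}) the terms with and without $\nabla\xi$, we see that (\ref{Exact}) is equivalent to
\begin{equation}\label{Normal}\varphi=-\tfrac12q(s,\xi),\qquad q(s,s)=0,\qquad Q\eta=-q(\xi,\nabla s)+\tfrac12(\nabla q)(s,\xi).\end{equation}
In particular, along $Z$ we have $b(\delta e)=-q(e,ds(\cdot))$.

Assume that the form is symplectic. Let $h^+$ and $h^-$ be the positive and negative indices of $q$ on $H^1$, and put
\[d_\pm:=h^0-h^\pm.\]
Then $d_++d_-=\chi$, since $h^2=h^0$. A subspace $N\subset E^1_z$ is \underline{negative} if $q$ is negative definite on $N\cap\ker\delta$. The largest dimension of a negative subspace is
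\begin{equation}\label{Maximal}\nu=h^-+\rk\delta=\rk E^1-\dim M+d_+.\end{equation}
A subbundle of $E^1$ near $Z$ is \underline{maximal negative} if its fibres along $Z$ are negative of dimension $\nu$. Positive subspaces and subbundles are defined by replacing $q$ with $-q$.

\begin{proposition}\label{Negative} The functions $d_\pm$ are locally constant on $Z$. If $X$ is compact, maximal negative subbundles exist, and any two of them are joined by a path of such subbundles. For any such $N$, the image of $s$ in $E^1/N$ has zero set $Z$ in a neighborhood of $Z$.\end{proposition}
\begin{proof} Choose metrics on $E^1$ and $E^2$, and put $q_c(e)=q(e,e)-c|\delta e|^2$. By compactness of the unit sphere, a subspace is negative if and only if $q_c$ is negative definite on it for large $c$. So being negative is an open condition, and by (\ref{Maximal}) $d_+$ is lower semicontinuous. The same holds for $d_-$. Their sum is constant, so both are locally constant.

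By compactness there is one $c$ such that $q_c$ has negative index $\nu$ at every point of $Z$. Near $Z$ the lowest $\nu$ eigenvalues of $q_c$ are separated from the others. Their eigenspaces span a smooth maximal negative subbundle.

Given two maximal negative subbundles $N_0,N_1$, choose $c$ so that $q_c$ is negative definite on both near $Z$. Along $Z$ the form $q_c$ is non-negative on the $q_c$-orthogonal complement $N_0^\perp$, by maximality. So near $Z$ the bundle $N_1$ is the graph of a map $L:N_0\to N_0^\perp$. For $0\leq t\leq1$ and $0\neq e\in N_0$, along $Z$,
\[q_c(e+tLe)=q_c(e)+t^2q_c(Le)\leq q_c(e+Le)<0.\]
The graphs of $tL$ form the required path.

Finally, $q_c(s)=0$ everywhere, by (\ref{Normal}) and $\delta s=0$. So wherever $q_c$ is negative definite on $N$, the condition $s\in N$ implies $s=0$.\end{proof}

\smallskip

Let $\fS^{-2}_{d_+,d_-}(B)$ be the part of $\fS^{-2}(B)$ formed by objects and families with the given constant values of $d_\pm$. Choose a maximal negative subbundle $N$ and a maximal positive subbundle $N'$. After shrinking $M$ we get two charts
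\[X_+:=(M,E^1/N,s),\qquad X_-:=(M,E^1/N',s),\]
both with zero set $Z$. By (\ref{Maximal}) their dimensions are $d_+$ and $d_-$. The virtual bundle $\theta:=E^1/N-E^1/N'$ defines a map $Z\to BO$. The classes of the two charts are the \underline{virtual classes}
\[[X]_\pm\in\fN_{d_\pm}(B\times BO).\]

\begin{proposition}\label{Invariance} The classes $[X]_\pm$ depend only on the cobordism class of $X$.\end{proposition}
\begin{proof} By Proposition \ref{Negative} they do not depend on $N$ and $N'$. The proof of that proposition also applies to a family, over a compact interval, and gives families of charts. So the classes are constant in families.

Let $f:X\to X'$ be a weak equivalence that preserves the forms, and take $p,p',i$ as in (B). The two forms on $P$, pulled back by $p$ and by $p'$, agree after pulling back by the weak equivalence $i$. So they induce the same pairings, and they are joined by a family. Hence it is enough to treat a trivial fibration $f:P\to X$, with the pulled back form on $P$.

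Let $G^\bullet$ be the kernel of $f$ on tangent complexes. It is acyclic. So along $Z$ the map $ds$ is injective on $G^0$, with image $G^1\cap\ker\delta$. Let $N$ be maximal negative for $X$. Choose a subbundle $N_P\subset f^{-1}(N)$ that is complementary to $ds(G^0)$ along $Z$.

Let $e\in N_P\cap\ker\delta$. Then $f(e)\in N\cap\ker\delta$, so $q(e,e)\leq0$. Equality implies $e\in G^1\cap\ker\delta=ds(G^0)$, and so $e=0$. Thus $N_P$ is negative. Its corank exceeds that of $N$ by $\rk G^0$, so it is maximal by (\ref{Maximal}).

The induced morphism $P_+\to X_+$ is surjective on tangent complexes. Its kernel is the isomorphism $G^0\to f^{-1}(N)/N_P$. So it is a weak equivalence of charts. The same holds for $P_-\to X_-$. In both cases the bundle changes by adding $G^0$, so $\theta$ is preserved. Now use Proposition \ref{Charts}.\end{proof}

\subsection{Darboux models}

Let $E$ be a vector bundle on $M$, with a non-degenerate symmetric form $q$ and a connection preserving $q$. Let $s$ be a section with $q(s,s)=0$. The \underline{Darboux model} $\bD(M,E,q,s)$ has $E^1=E$ and $E^2=T^*M$, with coordinates $\xi$ and $p_i$, and
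\[Q\xi=s,\qquad Qp_i=-q(\xi,\nabla_is),\qquad\lambda=\tfrac12q(\xi,\nabla\xi)+p_i\,dx^i.\]
Differentiating $q(s,s)=0$ gives $Q^2=0$. By (\ref{Normal}), this $\lambda$ and $\varphi=-\frac12q(s,\xi)$ are an exact form, and it is symplectic. The construction works in families. In particular, the cobordism class does not depend on the connection.

Choose an orthogonal splitting $E=E_+\oplus E_-$ into a positive and a negative definite part. Then $|s_+|=|s_-|$. By (\ref{Maximal}) and $\chi=2\dim M-\rk E$, the maximal dimensions of negative and positive subspaces add up to $\rk E$. So $E_-$ is maximal negative and $E_+$ is maximal positive. The two charts are $(M,E_\pm,s_\pm)$, and $\theta=E_+-E_-$.

\begin{proposition}\label{Darboux} Every compact exact $(-2)$-shifted symplectic dg manifold is cobordant to a Darboux model.\end{proposition}
\begin{proof} Since $H^i=0$ for $i\geq3$, the kernel $\mathcal Z$ of $\delta:E^2\to E^3$ is a vector bundle over $Z$. We first arrange that $b:\mathcal Z\to T^*M$ is surjective.

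Adjoin coordinates $\zeta$ of degree $-1$ and $w$ of degree $-2$, both with values in $(E^1)^*$, with $Qw=\zeta$. The projection to $X$ is a weak equivalence. Add to the pullback of $\lambda$ the form
\[Q\langle w,\nabla\xi\rangle=\langle\zeta,\nabla\xi\rangle-\langle w,\nabla s\rangle.\]
This preserves (\ref{Exact}) and the pairings on cohomology. Return to the normal form. The new directions in $E^2$ lie in $\mathcal Z$, and on them $b=-(ds)^*$. So $b(\mathcal Z)$ contains the annihilator of $H^0$. It also surjects onto $(H^0)^*$, since the form is symplectic. Hence $b$ is surjective on $\mathcal Z$.

Next we arrange that $b:\mathcal Z\to T^*M$ is an isomorphism. Choose a complement $\mathcal C\subset\mathcal Z$ to the kernel of $b$. It surjects onto $(H^0)^*\cong H^2$, so $\mathcal Z=\mathcal C+\delta(E^1)$. Along $Z$ choose a subbundle $K\subset(E^2)^*$ that annihilates $\mathcal C$ and maps isomorphically to $(\mathcal Z/\mathcal C)^*$. Then $\ell$ is injective on $K$, and $b$ is an isomorphism on the annihilator of $K$ in $\mathcal Z$. Both conditions are open, so we may take $K$ to be smooth and defined near $Z$. By Proposition \ref{Cancel} the inclusion $X/K\to X$ is a weak equivalence. We replace $X$ by $X/K$.

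Now $\omega$ gives a quasi-isomorphism from the complex $TM\to E^1\to\mathcal Z$ to its dual, which is an isomorphism on the two outer terms. So it is an isomorphism on the middle term too. Thus $q$ is non-degenerate along $Z$, and hence on $M$ after shrinking.

Choose $\nabla$ preserving $q$, and write $\eta=\eta_i\,dx^i$. By (\ref{Normal}) the assignment $\xi\mapsto\xi$, $p_i\mapsto\eta_i$ commutes with $Q$. So it defines a morphism $X\to\bD(M,E^1,q,s)$, and this morphism preserves $(\varphi,\lambda)$. On tangent complexes it is the identity in degrees $0$ and $1$, and it maps $\mathcal Z$ isomorphically to $T^*M$. So it is a weak equivalence.\end{proof}

\subsection{The cobordism groups}

\underline{A double chart} $\Lambda$ consists of two charts $(M,E_+,s_+)$ and $(M,E_-,s_-)$ on the same manifold, and a map $M\to B$. No relation between $s_+$ and $s_-$ is required. Let $Z_\pm$ be their zero sets. The bundle $E_+-E_-$ gives each of the two charts a class in $\fN_*(B\times BO)$. For a vector bundle $V$ on $M$, with tautological section $v$, the \underline{stabilization} of $\Lambda$ is the double chart $(E_\pm\oplus V,(s_\pm,v))$ on the total space of $V$.

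Choose metrics on $E_\pm$. Choose a smooth function $r\geq0$ whose zero set is a compact neighborhood of $Z_+\cup Z_-$. The sections
\[s'_\pm:=r\,s_\pm/|s_\pm|\]
are smooth and have equal norms. So they define a Darboux model $\bD(\Lambda)$, with $E=E_+\oplus E_-$ and $q=|\cdot|^2-|\cdot|^2$.

\begin{proposition}\label{Double} The cobordism class of $\bD(\Lambda)$ does not depend on the choices. It is constant in families of double charts, and it is unchanged by stabilization and by shrinking $M$ around $Z_+\cup Z_-$. Its virtual classes are the classes of the two charts of $\Lambda$. Every element of $\fS^{-2}_{d_+,d_-}(B)$ has the form $\bD(\Lambda)$.\end{proposition}
\begin{proof} The metrics and the function $r$ can be interpolated linearly, and they can be chosen on the total space of a family. The zero set of $r$ can be chosen inside any neighborhood of $Z_+\cup Z_-$. This proves the claims on choices, families and shrinking. The linear homotopy from $s_\pm$ to $s'_\pm$ has its zeros inside $r^{-1}(0)$. This identifies the virtual classes.

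Suppose that $\Lambda$ comes from a Darboux model, so that $|s_+|=|s_-|$. For $0\leq t\leq1$ the sections
\[(1-t+t\,r/|s_+|)\,s\]
are smooth and isotropic, with zeros inside $r^{-1}(0)$. So this Darboux model is cobordant to $\bD(\Lambda)$. Together with Proposition \ref{Darboux}, this proves the last claim.

For stabilization, choose a metric on $V$. The sections $(s'_\pm,v)$ have equal norms, so they define a Darboux model $\bD'$ on the total space of $V$. They are homotopic to $(s_\pm,v)$ with zeros in a compact set. By what we have proved, $\bD'$ is cobordant to the model of the stabilization.

Use on $\bD'$ connections pulled back from $M$. Set to zero the coordinate $v$, the coordinates $\xi$ on both copies of $V$, and the coordinates $p$ dual to $v$. This defines a dg submanifold, which is $\bD(\Lambda)$ with its form. The quotient of the tangent complexes is the exact sequence $V\to V\oplus V\to V^*$. So the inclusion is a weak equivalence.\end{proof}

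\begin{proposition}\label{Complete} Every pair of elements of $\fN_{d_+}(B\times BO)$ and $\fN_{d_-}(B\times BO)$ is the pair of classes of a double chart. If both classes of $\Lambda$ vanish, then $\bD(\Lambda)$ is cobordant to the empty set.\end{proposition}
\begin{proof} Fix $m$ large compared to $|d_+|$ and $|d_-|$. Let $W$ be a closed $d_+$-manifold with a map to $B$ and a stable bundle $\theta$. Embed $W$ in $\R^m$, and let $M$ be a tubular neighborhood. Let $E_+$ be the pullback of the normal bundle, and $s_+$ its tautological section. Choose $E_-$ of rank $m-d_-$ in the stable class $E_+-\theta$. Its rank exceeds $\dim W$, so it has a nowhere zero section $s_-$. This double chart has classes $([W],0)$. Exchanging the signs and taking disjoint unions, we obtain all pairs.

Now let both classes of $\Lambda$ vanish. Stabilizing by a normal bundle, we may assume that $M$ is open in $\R^m$, with $m$ as large as we wish. Then
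\[\rk E_++\rk E_-=2m-d_+-d_->m.\]
So after a compactly supported perturbation, $s_+$ and $s_-$ are transverse to zero and have disjoint zero sets $W_+$ and $W_-$. Shrink $M$ to the disjoint union of tubular neighborhoods of $W_+$ and $W_-$. By symmetry it is enough to treat the first of these. On it $s_-$ is nowhere zero. After shrinking further and making a linear homotopy, we may assume that $E_+$ is the pullback of the normal bundle and $s_+$ is tautological.

By assumption $W_+$ bounds a manifold $W$ over $B\times BO$. Embed $W$ in $\R^m\times[0,1)$, as a product near $W_+\subset\R^m\times\{0\}$, and attach the cylinder $W_+\times(-\infty,0]$. Take a tubular neighborhood in $\R^m\times\R$ extending the given one. The normal bundle and its tautological section extend $(E_+,s_+)$ to it.

The stable class of $E_-$ is $E_+-\theta$, so it extends over $W$. The complement of $s_-$ in $E_-$ has rank $m-d_--1>\dim W$, so it extends as a vector bundle. Hence $E_-$ extends together with a nowhere zero section. We have obtained a family of double charts, equal to the given one at time $0$ and without zeros at time $1$. Now use Proposition \ref{Double}.\end{proof}

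\smallskip

In lower degrees the situation is decided by one example.

\begin{proposition}\label{Vanishing} For every $n\leq-3$ there is a family with an exact $n$-shifted symplectic form, whose fibre over $0$ is weakly equivalent to a point and whose fibre over $1$ has empty classical part.\end{proposition}
\begin{proof} Choose smooth functions $\alpha,\beta$ on $M=\R$ with $\alpha\beta=0$ and $\beta(0)=\alpha(1)=1$. Take generators $\xi,y,\xi',y'$ of degrees $-1,-2,n+1,n+2$. All these degrees are negative, and this is where we use $n\leq-3$. Put
\[Q\xi=\alpha,\qquad Qy=\beta\xi,\qquad Q\xi'=(-1)^n\beta y',\qquad Qy'=0.\]
Then $Q^2=0$. Forms are taken along the fibres, so $d\alpha=d\beta=0$, and $\lambda=\xi'\,d\xi+y'\,dy$ satisfies $Q\lambda=0$. Thus $(0,\lambda)$ is an exact form. It is symplectic, since $d\lambda$ pairs $\xi$ with $\xi'$ and $y$ with $y'$.

The classical part $\{\alpha=0\}$ is closed in $\R$, and so it is proper over $\R$. Over $0$ it is a point with acyclic tangent complex. Over $1$ it is empty.\end{proof}

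\smallskip

The generators $\xi,y$ alone give such a family without a form, with $E^i=0$ for $i>2$. The same formulas define algebraic families over the two lines $\alpha\beta=0$ in $\mathbb A^2$. So in either setting, and for $n\leq-3$, a deformation invariant class that depends only on the $n$-shifted symplectic derived space, and vanishes on the empty set, must vanish on a point. These are the degrees of moduli of sheaves on Calabi--Yau manifolds of dimension at least five.

\begin{theorem}\label{Cobordism} Let $B$ be a CW complex. For all integers $d_+,d_-$ the two virtual classes define an isomorphism
\[\fS^{-2}_{d_+,d_-}(B)\;\cong\;\fN_{d_+}(B\times BO)\oplus\fN_{d_-}(B\times BO).\]
For $n\leq-3$ we have $\fS^n(B)=0$. The cobordism monoid of compact dg manifolds over $B$, without forms, is also zero.\end{theorem}
\begin{proof} The map is well defined by Proposition \ref{Invariance}, and it is additive. By Propositions \ref{Double} and \ref{Complete} it is surjective, and only zero is mapped to zero. The target has exponent two, so $X\sqcup X$ is cobordant to the empty set for every $X$. Hence the source is a group, and the map is an isomorphism.

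For the remaining claims, take the product of $X$ with the family of Proposition \ref{Vanishing}, or with its version without a form. The inclusion of $X$ into the fibre over $0$ is a weak equivalence that preserves the forms. The fibre over $1$ has empty classical part.\end{proof}


\end{document}
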